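\documentclass[12pt,a4paper]{article}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,amsthm,mathrsfs}

\newcommand{\F}{\mathscr{F}}
\newcommand{\Lr}{\mathscr{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MOm}{\mathcal{M}_{\Theta}}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ree}{Re}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theoremprinc}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
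\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Local uniqueness and its failure for K\"ahler zeroes of the Cahen-Gutt moment map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
La Fuente-Gravy proved that a K\"ahler zero of the Cahen-Gutt moment map with non-negative Ricci tensor is locally unique in its K\"ahler class, up to the reduced automorphism group. We prove the same conclusion under weaker hypotheses which allow negative curvature. We then show that it is false without a curvature hypothesis. In every complex dimension $n\geq 3$ there is a projective manifold with a circle of zeroes in one K\"ahler class, which meets each orbit of the full automorphism group in a finite set. We also find two inequivalent zeroes in one K\"ahler class of a Fano threefold. These results carry over to Fedosov star products closed up to order $3$.
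\end{abstract}

\noindent {\footnotesize {\bf Keywords:} Symplectic connections, Moment map, K\"ahler manifolds, Calabi ansatz, Bifurcation, Closed star products.}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Scalar curvature is a moment map, and its K\"ahler zeroes, the metrics of constant scalar curvature, are unique in their class up to automorphisms, see Donaldson \cite{Don} and Berman-Berndtsson \cite{BB}. We ask how much of this uniqueness survives for the moment map $\mu$ of Cahen and Gutt \cite{CG} on the space of symplectic connections.

Let $(M,\omega,J)$ be a closed connected K\"ahler manifold of complex dimension $n$, and let $\MOm$ be the space of K\"ahler forms in the class $\Theta=[\omega]$. Evaluating $\mu$ on Levi-Civita connections and taking the squared $L^2$-norm gives a functional $\F$ on $\MOm$. La Fuente-Gravy \cite[Theorem 1]{LLF} proved that if $\F(\omega)=0$ and $Ric\geq 0$, then the zeroes of $\F$ near $\omega$ belong to the orbit of $\omega$ under the reduced automorphism group $H_0(M,J)$.

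The Ricci hypothesis is used to obtain a non-degeneracy property, called Condition C, which identifies the kernel of a sixth order operator. The same hypothesis appears in the reductivity theorem of Futaki-Ono \cite{FO}. The survey \cite[Section 4]{FL} records that the kernel has only been identified when $Ric\geq0$, and we know of no later progress on this point.

Our first result relaxes the hypothesis. Write $\Delta=g^{j\bar k}\partial_j\partial_{\bar k}$ and let $r(x)$ be the smallest Ricci eigenvalue at $x$. Let $\Lambda>0$ be the spectral gap of $\bar\partial^*\bar\partial$ on $(1,0)$-gradients of real functions. For a symmetric $(0,2)$-tensor $a$, let $Ric(a)$ and $R(a)$ be the Hermitian forms defined by the Ricci and curvature tensors. The precise definitions are in Section \ref{sect:C}.

\begin{theoremintro}\label{th:unique}
Let $\omega$ be a zero of $\F$. Assume one of the following:
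\begin{itemize}
\item[(a)] $r>-\frac{2}{n+1}\Lambda$ on $M$;
\item[(b)] the operator $-\Delta+2r$ is non-negative;
\item[(c)] $2Ric(a)-R(a)>-\Lambda|a|^2$ at every point, for every $a\neq0$.
\end{itemize}
Then all zeroes of $\F$ in a neighbourhood of $\omega$ in $\MOm$ lie in the $H_0(M,J)$-orbit of $\omega$.
\end{theoremintro}

Both (a) and (b) hold when $Ric\geq0$, so each of them contains the theorem of \cite{LLF}. Hypothesis (a) also covers some metrics with negative definite Ricci tensor. On ball quotients, (c) is exactly the condition for the linearised operator to be positive.

One would like to remove the curvature hypothesis altogether. Our main result shows that this is impossible, even if $H_0(M,J)$ is replaced by the group $\Aut(M,J)$ of all automorphisms.

\begin{theoremintro}\label{th:circle}
For every $n\geq3$ there are a projective manifold $(M,J)$ of dimension $n$, an integral K\"ahler class $\Theta$ and an embedded circle $\mathcal S\subset\MOm$ of zeroes of $\F$ with the following property. Each orbit of the identity component $\Aut_0(M,J)$ meets $\mathcal S$ in at most one point, and each orbit of $\Aut(M,J)$ meets $\mathcal S$ in a finite set.
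\end{theoremintro}

In particular Condition C fails at every point of $\mathcal S$. For $n=3$, the manifold is a $\PP^1$-bundle over a product of two elliptic curves. We use the ansatz of Calabi \cite{Cal}, in the form of Koiso-Sakane \cite{KS} and Hwang-Singer \cite{HS}. It reduces $\mu=0$ to a non-linear ordinary differential equation, of which we find an unstable solution. Stretching the elliptic curves produces, by bifurcation, a zero which is not invariant under translations of the base. This way of breaking symmetry is familiar from the Yamabe problem, see Schoen \cite{Sch} and de Lima-Piccione-Zedda \cite{LPZ}. The key point here is that translations of the base act on the circle invariant solutions although they do not lift to automorphisms of the bundle. The same differential equation gives two inequivalent zeroes in one K\"ahler class of a Fano threefold (Theorem \ref{th:fano}).

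The interest of these zeroes comes from deformation quantization. By \cite{Fed2,LLF}, the Fedosov star product $*_{\nabla,0}$ of a symplectic connection $\nabla$ is closed up to order $3$ if and only if $\mu(\nabla)=0$.

\begin{theoremintro}\label{th:star}
The local classification of Fedosov star products closed up to order $3$ given in \cite[Theorem 2]{LLF} holds with $Ric\geq0$ replaced by any of (a), (b), (c). Without a curvature hypothesis it fails in every dimension $n\geq3$, even for the group $\Aut(M,J)$.
\end{theoremintro}

For $n=1$ the zeroes of $\F$ are the metrics of constant curvature, and uniqueness is classical. We do not decide whether a curvature hypothesis is needed for $n=2$. Nor do we decide whether a zero with $Ric\geq0$ is globally unique, and we do not claim that the constant in (a) is optimal.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

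\section{The Cahen-Gutt moment map on K\"ahler manifolds}

\subsection{The functional $\F$}

We write $\omega=ig_{j\bar k}dz^j\wedge d\bar z^k$ and
$$R_{i\bar jk\bar l}=-\partial_i\partial_{\bar j}g_{k\bar l}+g^{p\bar q}\,\partial_ig_{k\bar q}\,\partial_{\bar j}g_{p\bar l},\qquad R_{i\bar j}=g^{k\bar l}R_{i\bar jk\bar l},\qquad S=g^{i\bar j}R_{i\bar j}.$$
Norms and contractions use $g^{j\bar k}$, and repeated indices refer to a unitary frame. Integrals over $M$ are taken with respect to $\omega^n/n!$. Thus $S$ is half the Riemannian scalar curvature and $-\Delta$ is half the non-negative Riemannian Laplacian. In this notation the formula of \cite[Section 2]{LLF} for the moment map at the Levi-Civita connection becomes
\begin{equation}\label{eq:mu}
\tilde\mu(\omega)=2\Delta S+|R|^2-|Ric|^2 .
\end{equation}
The mean value $\mu_0$ of $\tilde\mu$ depends only on $\Theta$, by Chern-Weil theory. We set $\mu=\tilde\mu-\mu_0$ and $\F(\omega)=\int_M\mu(\omega)^2$. So $\omega$ is a zero of $\F$ exactly when (\ref{eq:mu}) is constant. Rescalings and products of zeroes are again zeroes.

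\subsection{The linearised operator}

For a real function $f$, let $a_f$ be the symmetric tensor $\nabla_{\bar j}\nabla_{\bar k}f$. It vanishes if and only if $\grad f$ is real holomorphic. Let $\nabla'$ and $\nabla''$ be the $(1,0)$ and $(0,1)$ parts of $\nabla$.

\begin{defi}
The {\bf form $Q$} and the {\bf operator $D$} on real functions are defined by
$$Q(f,h)=\int_M hDf=\tfrac12\Ree\big(3(\nabla'a_f,\nabla'a_h)_{L^2}-(\nabla''a_f,\nabla''a_h)_{L^2}\big).$$
We write $Q(f)=Q(f,f)$. The metric satisfies {\bf Condition C} if $Df=0$ implies $a_f=0$.
\end{defi}

The operator $D$ is self-adjoint and elliptic, with leading term $-\Delta^3$. By the result of \cite{FO} quoted in the next proof, this Condition C is the one introduced in \cite{LLF}.

\begin{prop}[La Fuente-Gravy \cite{LLF}, Futaki-Ono \cite{FO}]\label{prop:lin}
For every K\"ahler form $\omega$ and real function $f$,
$$\frac{d}{d\epsilon}\Big|_0\mu(\omega+\epsilon\,\ddb f)=2Df+\Ree\langle\partial\mu,\partial f\rangle .$$
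\end{prop}

\begin{proof}
We translate the known statement into our notation. Futaki and Ono \cite[Section 4]{FO} show that, when $\omega$ is fixed and $J$ moves with velocity $\Lr_{\grad f}J$, the derivative of $\mu$ is a universal non-zero multiple of $Df$. Let $\omega_\epsilon=\omega+\epsilon\,\ddb f$, and let $m_\epsilon$ be the flow of $-\frac12\grad_{\omega_\epsilon}f$. Then $m_\epsilon^*\omega_\epsilon=\omega$, so $\mu(\omega,m_\epsilon^*J)=m_\epsilon^*\mu(\omega_\epsilon,J)$. Differentiation gives the formula, up to the factor in front of $Df$. On a flat torus $D=-\Delta^3$ and the derivative of (\ref{eq:mu}) is $-2\Delta^3f$, so this factor is $2$.
\end{proof}

Fix $\alpha\in(0,1)$ and let $C_0^{k,\alpha}$ be the H\"older space of real functions with zero mean. For small $\phi\in C_0^{6,\alpha}$, put
\begin{equation}\label{eq:Psi}
\omega_\phi=\omega+\ddb\phi,\qquad \Psi(\phi)=\mu(\omega_\phi)\,\frac{\omega_\phi^n}{\omega^n}\in C_0^{0,\alpha}.
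\end{equation}
The map $\Psi$ is smooth. Its zeroes are smooth functions, by elliptic regularity.

\begin{cor}\label{cor:grad}
Near $0$, the map $\Psi$ is the $L^2$-gradient of a smooth functional. If $\F(\omega)=0$, then $d\Psi_0=2D$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:lin} and an integration by parts,
$$\int_M h\,d\Psi_\phi(f)\,\frac{\omega^n}{n!}=2Q(f,h)-\int_M\mu\Ree\langle\partial f,\partial h\rangle\frac{\omega_\phi^n}{n!},$$
where the right hand side is computed with $\omega_\phi$. It is symmetric in $f$ and $h$. The symmetry passes to $\phi\in C^{6,\alpha}_0$ by approximation in $C^6$, and the Poincar\'e lemma applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Condition C and local uniqueness}\label{sect:C}

\subsection{Bochner formulas}

For a symmetric $(0,2)$-tensor $a$, set
$$(\delta a)_{\bar k}=\nabla_la_{\bar l\bar k},\qquad Ric(a)=R_{p\bar j}\,a_{\bar p\bar k}\,\overline{a_{\bar j\bar k}},\qquad R(a)=R_{l\bar jp\bar k}\,a_{\bar l\bar p}\,\overline{a_{\bar j\bar k}}.$$

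\begin{defi}
The {\bf spectral gap} is $\Lambda=\inf\|\delta a_f\|^2/\|a_f\|^2$, taken over real $f$ with $a_f\neq0$.
\end{defi}

If $v$ is the $(1,0)$-gradient of $f$, then $a_f$ and $-\delta a_f$ are identified with $\bar\partial v$ and $\bar\partial^*\bar\partial v$. Hence $\Lambda$ is at least the first positive eigenvalue of $\bar\partial^*\bar\partial$ on sections of $T^{1,0}M$. In particular $\Lambda>0$.

The identities below are of standard type. The first is the computation behind the Ricci hypothesis in \cite{LLF,FO}, and the last is a form of the identity of Calabi-Vesentini \cite{CV}.

\begin{lemma}\label{lem:boch}
For $a=a_f$ we have $\|\nabla'a\|^2-\|\nabla''a\|^2=2\int_M Ric(a)$, and
\begin{align}
Q(f)&=\|\nabla'a\|^2+\int_MRic(a)\label{eq:Q1}\\
&=\tfrac12\|\nabla'a\|^2+\tfrac12\|\nabla''a\|^2+2\int_MRic(a)\label{eq:Q2}\\
&=\|\delta a\|^2+\int_M\big(2Ric(a)-R(a)\big).\label{eq:Q3}
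\end{align}
Moreover $|\nabla'a|^2\geq\frac2{n+1}|\delta a|^2$ at every point.
\end{lemma}

\begin{proof}
The commutation rule is $[\nabla_i,\nabla_{\bar j}]\xi_{\bar p}=R_{i\bar jk\bar p}\xi_{\bar k}$. So
$$\|\nabla'a\|^2-\|\nabla''a\|^2=\int_M\langle[\nabla_l,\nabla_{\bar l}]a,a\rangle=2\int_M Ric(a),$$
which gives (\ref{eq:Q1}) and (\ref{eq:Q2}). Since $\nabla''a$ is totally symmetric,
$$\|\nabla''a\|^2=-\int_M\nabla_l\nabla_{\bar j}a_{\bar l\bar k}\,\overline{a_{\bar j\bar k}}=\|\delta a\|^2-\int_M\big(Ric(a)+R(a)\big),$$
which gives (\ref{eq:Q3}). Finally, the orthogonal projection of $\nabla_la_{\bar j\bar k}$ on the pure trace tensors is $\frac1{n+1}\big(g_{l\bar j}(\delta a)_{\bar k}+g_{l\bar k}(\delta a)_{\bar j}\big)$. Its squared norm is $\frac2{n+1}|\delta a|^2$.
\end{proof}

\begin{lemma}\label{lem:gap}
Assume $Ric\leq K$ and $\|\bar\partial f\|^2\geq\lambda\|f\|^2$, with $\lambda>\max(K,0)$. Then
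$$\|a_f\|^2\geq(\lambda-K)\|\bar\partial f\|^2,\qquad \|\delta a_f\|^2\geq(\lambda-K)\|a_f\|^2 .$$
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:div}
(\delta a_f)_{\bar k}=\nabla_{\bar k}\Delta f+R_{p\bar k}\nabla_{\bar p}f,\qquad \|a_f\|^2=-(\delta a_f,\bar\partial f)_{L^2}.
\end{equation}
Hence $\|a_f\|^2\geq\|\Delta f\|^2-K\|\bar\partial f\|^2$. From $\|\bar\partial f\|^2\leq\|\Delta f\|\|f\|$ we get $\|\Delta f\|^2\geq\lambda\|\bar\partial f\|^2$, and the first inequality follows. The second follows from the first and $\|a_f\|^2\leq\|\delta a_f\|\|\bar\partial f\|$.
\end{proof}

\begin{prop}\label{prop:pos}
Under any of (a), (b), (c), we have $Q(f)>0$ whenever $a_f\neq0$. In particular Condition C holds.
\end{prop}

\begin{proof}
Let $a=a_f\neq0$. Under (a), equation (\ref{eq:Q1}) and the last statement of Lemma \ref{lem:boch} give $Q(f)\geq(\frac{2}{n+1}\Lambda+\min r)\|a\|^2>0$. Under (c), use (\ref{eq:Q3}).

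Assume (b). The Lipschitz function $|a|$ satisfies Kato's inequality $2\big|\partial|a|\big|\leq|\nabla'a|+|\nabla''a|$ almost everywhere. So (\ref{eq:Q2}) gives
$$Q(f)\geq\frac14\int_M\big(|\nabla'a|-|\nabla''a|\big)^2+\int_M\Big(\big|\partial|a|\big|^2+2r|a|^2\Big)\geq0 .$$
If $Q(f)=0$, then $|\nabla'a|=|\nabla''a|$, hence $\int_MRic(a)=0$. By (\ref{eq:Q1}), $\nabla'a=0$. Then $\delta a=0$, and (\ref{eq:div}) gives $a=0$, a contradiction.
\end{proof}

\subsection{The zeroes of $\F$ near a non-degenerate zero}

\begin{theoremprinc}
If a zero $\omega$ of $\F$ satisfies (a), (b) or (c), then all zeroes of $\F$ near $\omega$ lie in the $H_0(M,J)$-orbit of $\omega$.
\end{theoremprinc}

In view of Proposition \ref{prop:pos}, this is a consequence of the following statement from \cite{LLF}. We include a short proof.

\begin{prop}\label{prop:local}
If $\F(\omega)=0$ and $\omega$ satisfies Condition C, then all zeroes of $\F$ near $\omega$ lie in its $H_0(M,J)$-orbit.
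\end{prop}

\begin{proof}
Let $\mathfrak k$ be the finite dimensional space of functions $f$ with zero mean and $a_f=0$. By Condition C and ellipticity, $d\Psi_0=2D$ has kernel $\mathfrak k$ and image $\mathfrak k^\perp$. Let $\Pi$ be the $L^2$-projection on $\mathfrak k^\perp$. Near $0$, the set $Z=\{\Pi\Psi=0\}$ is a manifold with tangent space $\mathfrak k$ at $0$, and it contains the zeroes of $\Psi$.

For $f\in\mathfrak k$, the time one flow of $\frac12\grad f$ belongs to $H_0(M,J)$. It pulls $\omega$ back to a zero $\omega_{\phi(f)}$ of $\F$. The map $f\mapsto\phi(f)\in Z$ is smooth and its differential at $0$ is the identity of $\mathfrak k$. So its image contains a neighbourhood of $0$ in $Z$.
\end{proof}

Let $\lambda_1$ be the first positive eigenvalue of $-\Delta$. By Lemma \ref{lem:gap}, hypothesis (a) holds if $-k\leq Ric\leq K$ with $k\geq0$ and $\frac{n+1}2k+K<\lambda_1$.

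\begin{ex}
The Bolza surface with curvature $-1$ has first Riemannian eigenvalue larger than $3.8$, see \cite{Jen}. A product of $n$ copies is a zero of $\F$ with $Ric=-1$ and $\lambda_1>1.9$. It satisfies (a) for $n\leq4$.
\end{ex}

\begin{ex}
Let $M$ be a compact ball quotient, with $R_{i\bar jk\bar l}=-g_{i\bar j}g_{k\bar l}-g_{i\bar l}g_{k\bar j}$. This is a zero of $\F$, and $2Ric(a)-R(a)=-2n|a|^2$. By (\ref{eq:div}) and (\ref{eq:Q3}), $\Lambda=\lambda_1+n+1$, and on an eigenfunction with $\Delta f=-\lambda f$,
$$Df=\lambda(\lambda+n+1)(\lambda-n+1)f .$$
So (c) means $\lambda_1>n-1$, and is equivalent to the positivity of $Q$ on non-constant functions. Condition C holds if and only if $n-1$ is not a positive eigenvalue of $-\Delta$.
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Zeroes of $\F$ on ruled threefolds}\label{sect:ruled}

\subsection{The moment map in the Calabi ansatz}

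For $j=1,2$, let $(\Sigma_j,\omega_j)$ be a closed Riemann surface of area $2\pi$ and constant curvature $K_j$. Let $L\to\Sigma_1\times\Sigma_2$ be a Hermitian holomorphic line bundle such that the function $t=\log|\xi|^2$, defined for $\xi\in L$ non-zero, satisfies $\ddb t=\omega_1-\omega_2$. Let $\pi:M=\PP(\OO\oplus L)\to\Sigma_1\times\Sigma_2$, and let $Y_0$ and $Y_\infty$ be the zero and infinity sections. Fix $b\in(0,1)$.

\begin{defi}
A {\bf profile} is a smooth function $\chi$ on $[-b,b]$, positive on $(-b,b)$, with $\chi(\pm b)=0$ and $\chi'(\pm b)=\mp1$.
\end{defi}

Given a profile, define $\tau=\tau(t)$ by $d\tau/dt=\chi(\tau)$ and $\tau(0)=0$. The form
\begin{equation}\label{eq:ansatz}
\omega=(1+\tau)\omega_1+(1-\tau)\omega_2+\chi(\tau)\,i\partial t\wedge\bar\partial t
\end{equation}
extends to a K\"ahler form on $M$, see \cite{KS,HS}. Its class is
$$\Theta_b=\pi^*[\omega_1+\omega_2]+2\pi b\,([Y_0]+[Y_\infty]),$$
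and $\tau:M\to[-b,b]$ is a Hamiltonian for the rotation of the fibres, suitably normalised. Put
$$w=1-\tau^2,\qquad q_1=\frac1{\tau+1},\qquad q_2=\frac1{\tau-1},\qquad\sigma_k=q_1^k+q_2^k .$$
Then $w'=\sigma_1w$ and $\sigma_k'=-k\sigma_{k+1}$. The volume form pushes forward under $\tau$ to $v_0w\,d\tau$, with $v_0>0$ constant. For functions of $\tau$, we have $\Delta f=(w\chi f')'/w$.

\begin{prop}\label{prop:ansatz}
For the metric (\ref{eq:ansatz}),
\begin{equation}\label{eq:muE}
\tilde\mu=-\frac2w(wE)'',\qquad E=\chi\chi''-\tfrac12\chi'^2+\sigma_1\chi\chi'-\tfrac32\sigma_2\chi^2 .
\end{equation}
Moreover, $wE=-w/2$ and $(wE)'=w'/2$ at $\tau=\pm b$.
\end{prop}

\begin{proof}
Let $e_1=1$, $e_2=-1$ and $k_j=e_jK_j$. Choose local coordinates in which $\omega_j=\ddb\rho_j$, with $\rho_j=|z_j|^2-\frac{K_j}4|z_j|^4+O(|z_j|^6)$, and $t=z_0+\bar z_0+\rho_1-\rho_2$. A potential for $\omega$ is $U=\rho_1+\rho_2+F(t)$, where $dF/dt=\tau$. At $z_1=z_2=0$, the non-zero derivatives which enter the curvature are, for $j=1,2$ and up to symmetries,
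\begin{gather*}
U_{0\bar0}=\chi,\quad U_{j\bar j}=1+e_j\tau,\quad U_{00\bar0}=\chi\chi',\quad U_{0j\bar j}=e_j\chi,\quad U_{0\bar00\bar0}=\chi(\chi\chi')',\\
U_{0\bar0j\bar j}=e_j\chi\chi',\qquad U_{j\bar jj\bar j}=2\chi-K_j(1+e_j\tau),\qquad U_{1\bar12\bar2}=-\chi .
\end{gather*}
In the corresponding unitary frame, the non-zero components of the curvature are therefore
$$R_{0\bar00\bar0}=-\chi'',\quad R_{0\bar0j\bar j}=-(\chi q_j)',\quad R_{j\bar jj\bar j}=k_jq_j-2\chi q_j^2,\quad R_{1\bar12\bar2}=-\chi q_1q_2 .$$
Write $Th=(wh)'/w=h'+\sigma_1h$ and $\psi=T\chi$. The Ricci eigenvalues are $-\psi'$ and $q_j(k_j-\psi)$, so $S=\sum_jk_jq_j-T\psi$. The components $R_{0\bar0j\bar j}$ and $R_{1\bar12\bar2}$ each count four times in $|R|^2$. We obtain
\begin{align*}
\tfrac12(|R|^2-|Ric|^2)={}&\sum_jk_j(q_j^2\psi-2\chi q_j^3)-\sigma_1\chi'\chi''+\sigma_2\chi\chi''+\tfrac12(3\sigma_2-\sigma_1^2)\chi'^2\\
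&-4\sigma_3\chi\chi'+\big(3\sigma_4+\tfrac12\sigma_2^2-\tfrac12\sigma_1^2\sigma_2\big)\chi^2 .
\end{align*}
The right hand side is $TN$, where
$$N=\chi\sum_jk_jq_j^2-\tfrac12\sigma_1\chi'^2+\sigma_2\chi\chi'-\big(\sigma_3+\tfrac12\sigma_1\sigma_2\big)\chi^2 .$$
Next,
\begin{align*}
-\chi S'&=\chi\sum_jk_jq_j^2+\chi\chi'''+2\sigma_1\chi\chi''+(\sigma_1^2-3\sigma_2)\chi\chi'+2(\sigma_3-\sigma_1\sigma_2)\chi^2,\\
TE&=\chi\chi'''+2\sigma_1\chi\chi''+\tfrac12\sigma_1\chi'^2+(\sigma_1^2-4\sigma_2)\chi\chi'+\big(3\sigma_3-\tfrac32\sigma_1\sigma_2\big)\chi^2 .
\end{align*}
Thus $\chi S'+N=-TE$, and $\frac12\tilde\mu=T(\chi S'+N)=-T^2E$. This is (\ref{eq:muE}). The boundary values follow from the formulas for $E$ and $TE$ with $\chi=0$ and $\chi'^2=1$.
\end{proof}

Note that the curvatures $K_j$ have disappeared from (\ref{eq:muE}). The even polynomial
\begin{equation}\label{eq:P}
P(\tau)=\frac{3b^4-14b^2+6+6\tau^2-\tau^4}{4(3-b^2)}
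\end{equation}
satisfies $P''=3w/(3-b^2)$, and $P=w/2$, $P'=-w'/2$ at $\pm b$. So a profile with $wE=-P$ defines a zero of $\F$.

\subsection{An associated ordinary differential equation}

We put this equation in Ermakov-Pinney form by the classical change of variables. Let $\gamma$ be the solution on $(-1,1)$ of
$$(w\gamma')'=\tfrac34\sigma_2w\gamma,\qquad\gamma(0)=1,\quad\gamma'(0)=0 .$$
It is even, independent of $b$, and $\gamma\geq1$. Set
$$s=\int_0^\tau\frac{d\tau}{w\gamma^2},\qquad \ell=s(b),\qquad\eta=\frac{\sqrt\chi}{\gamma},$$
and denote $d/ds$ by a dot. With $y=\sqrt\chi$,
\begin{equation}\label{eq:wE}
wE=2y^3\big((wy')'-\tfrac34\sigma_2wy\big)=\frac{2\eta^3\ddot\eta}{w}.
\end{equation}
Hence $wE=-P$ is equivalent to
\begin{equation}\label{eq:ode}
\ddot\eta=-p\,\eta^{-3},\qquad p=\tfrac12wP .
\end{equation}
From (\ref{eq:P}) we compute
$$\frac{dp}{d\tau}=\frac{\tau(b^2-\tau^2)(14-3b^2-3\tau^2)}{4(3-b^2)} .$$
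So $p$ is an even function of $s$ with
\begin{equation}\label{eq:p}
\dot p>0\ \textrm{ on }(0,\ell),\qquad\dot p(\ell)=0,\qquad p(\ell)=\tfrac14w(b)^2 .
\end{equation}
The value $p(0)$ vanishes at $b_*=\big((7-\sqrt{31})/3\big)^{1/2}$ and is negative for $b>b_*$.

From now on $b>b_*$. We put $\beta=-p(0)>0$, and we let $s_0$ be the unique zero of $p$ in $(0,\ell)$. For $h>0$, let $\eta_h$ be the even solution of (\ref{eq:ode}) with $\eta_h(0)=h$. It is convex and increasing on $[0,s_0]$, with $\dot\eta_h>0$ on $(0,s_0]$, and it is concave afterwards. Either it stays positive on $[0,\ell]$, or it tends to $0$ at some point of $(s_0,\ell]$. We call $h$ {\bf admissible} if $\eta_h$ is positive on $[0,\ell)$ and tends to $0$ at $\ell$.

\begin{lemma}\label{lem:reg}
If $h$ is admissible, then $\chi=\gamma^2\eta_h^2$ is an even profile, and (\ref{eq:ansatz}) is a zero of $\F$.
\end{lemma}

\begin{proof}
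Write $\eta=\eta_h$ and $\Phi=\eta^2$. By concavity, $\dot\eta<0$ and $\eta\geq C^{-1}(\ell-s)$ near $\ell$. The function $I=\dot\eta^2-p\eta^{-2}$ has derivative $-\dot p\eta^{-2}$. By (\ref{eq:p}), this lies between $-C/(\ell-s)$ and $0$. So $I$ is bounded above, and $I=O(|\log(\ell-s)|)$.

It follows that $\dot\Phi^2=4(p+\Phi I)$ is bounded. Hence $\Phi=O(\ell-s)$, so that $\Phi I\to0$ and $\dot\Phi\to-2\sqrt{p(\ell)}=-w(b)$. Thus $\Phi$ is $C^1$ up to $\ell$ and has a simple zero there.

Equation (\ref{eq:ode}) reads $\Phi\ddot\Phi-\frac12\dot\Phi^2=-2p$, and therefore $\dddot\Phi=-2\dot p/\Phi$. If $\Phi$ is $C^k$ up to $\ell$, then $\dot p/\Phi$ is $C^{k-1}$ because $\dot p(\ell)=0$, and so $\Phi$ is $C^{k+2}$. Hence $\Phi$ is smooth up to $\ell$. Finally $\chi'(b)=\dot\Phi(\ell)/w(b)=-1$.
\end{proof}

\begin{prop}\label{prop:shoot}
For every $b>b_*$ close enough to $b_*$, there are two admissible values $h_-<h_+$. Moreover, for $\eta=\eta_{h_-}$, the function $\eta-2s\dot\eta$ is negative somewhere in $(0,\ell)$.
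\end{prop}

\begin{proof}
\emph{A lower bound.} For $b$ close to $b_*$, we have $p\geq c_0$ on $[\ell/4,\ell]$, with $c_0>0$ independent of $b$. Suppose $\eta=\eta_h$ is positive on $[0,\ell)$, and put $m=\eta(\ell/2)$. On $[\ell/4,3\ell/4]$ the function $\eta$ is positive and concave, so $\eta\leq2m$ and $\ddot\eta\leq-c_0/(2m)^3$ there. Consequently
$$0<\eta(\ell/4)+\eta(3\ell/4)\leq2m-\frac{c_0}{(2m)^3}\Big(\frac\ell4\Big)^2 .$$
So there is $c>0$, independent of $h$ and $b$, such that
\begin{equation}\label{eq:lower}
\eta_h(\ell/2)\geq c\quad\textrm{whenever $\eta_h$ is positive on }[0,\ell).
\end{equation}
Since $\beta\to0$ as $b\to b_*$, we may assume $9\ell\sqrt\beta\leq c^2$. We now fix $b$.

\emph{An upper bound.} As $p\geq-\beta$, the function $\dot\eta^2+\beta\eta^{-2}$ is non-increasing on $[0,s_0]$. After $s_0$, the derivative $\dot\eta$ decreases. Hence $\dot\eta_h\leq\sqrt\beta/h$, and
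\begin{equation}\label{eq:upper}
\eta_h(s)\leq h+s\sqrt\beta/h\qquad\textrm{for $s\geq0$, as long as $\eta_h$ is defined.}
\end{equation}

\emph{Shooting.} Let $I_+$ be the set of $h$ such that $\eta_h$ is positive on $[0,\ell]$. Let $I_-$ be the set of $h$ such that $\eta_h$ reaches $0$ before $\ell$. The set $I_+$ is open by continuous dependence. So is $I_-$: by concavity, $h\in I_-$ if and only if $\eta_h(s)+(\ell-s)\dot\eta_h(s)<0$ at some $s\in(s_0,\ell)$ in the domain of $\eta_h$. Every $h$ outside $I_+\cup I_-$ is admissible.

For $h=c/3$, inequality (\ref{eq:upper}) gives $\eta_h\leq2c/3$. So $c/3\in I_-$, by (\ref{eq:lower}).

If $\eta_h(s_0)>1+p(\ell)\ell^2/2$, then $h\in I_+$. Indeed $\dot\eta_h(s_0)>0$, and $\ddot\eta_h\geq-p(\ell)$ as long as $\eta_h\geq1$. This applies to large $h$, since $\eta_h(s_0)\geq h$. It also applies to small $h$. To see this, let $c_1=-p(s_0/2)>0$. On $[0,s_0/2]$ the function $\dot\eta^2+c_1\eta^{-2}$ is non-decreasing, which gives
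$$\frac{d}{ds}\sqrt{\eta_h^2-h^2}\geq\frac{\sqrt{c_1}}h\qquad\textrm{on }(0,s_0/2].$$
So $\eta_h(s_0)\geq\sqrt{c_1}s_0/(2h)$. By connectedness, there are admissible values $h_-<c/3<h_+$.

\emph{The sign change.} Let $\eta=\eta_{h_-}$ and $s'=h_-^2/\sqrt\beta$. By (\ref{eq:upper}), $\eta\leq2h_-<c$ on $[0,s']\cap[0,\ell)$. So $s'<\ell/2$, by (\ref{eq:lower}). Furthermore
$$\frac{\eta(s')^2}{s'}\leq4\sqrt\beta<\frac{2c^2}{\ell}\leq\frac{\eta(\ell/2)^2}{\ell/2}.$$
Therefore the derivative of $\eta^2/s$, which is $-\eta(\eta-2s\dot\eta)/s^2$, is positive somewhere.
\end{proof}

\subsection{An unstable zero}

\begin{prop}\label{prop:unstable}
Let $\omega$ be the zero of $\F$ defined by $h_-$.
\begin{enumerate}
\item There is a smooth even function $f(\tau)$ with $Q(f)<0$.
\item Every smooth even function $f(\tau)$ with $Df=0$ is constant.
\end{enumerate}
\end{prop}

\begin{proof}
The form $\omega+\epsilon\,\ddb f(\tau)$ is again of type (\ref{eq:ansatz}). Its Hamiltonian is $\tau_\epsilon=\tau+\epsilon\chi f'$, and its profile satisfies $\chi_\epsilon(\tau_\epsilon)=\chi+\epsilon\chi(\chi f')'$. So the first variation of the profile is $\chi^2f''$, and that of $\eta$ is
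$$\zeta=\tfrac12\gamma^2\eta^3f'' .$$
This function is even and tends to $0$ at $\pm\ell$. By (\ref{eq:wE}) and (\ref{eq:ode}), the first variation of $wE$ is
$$G=-\frac{2\eta^3}w\HH\zeta,\qquad\textrm{where }\ \HH=-\frac{d^2}{ds^2}+3p\eta^{-4}.$$
The boundary values in Proposition \ref{prop:ansatz} do not depend on the profile, so $G=G'=0$ at $\pm b$. Since $\tilde\mu(\omega)$ is constant, Propositions \ref{prop:lin} and \ref{prop:ansatz} give $Df=-G''/w$. Thus
\begin{equation}\label{eq:QH}
Q(f)=4v_0\int_{-\ell}^\ell\zeta\,\HH\zeta\,ds,\qquad\textrm{and}\qquad Df=0\ \Rightarrow\ \HH\zeta=0 .
\end{equation}
Put $\zeta_0=\eta-2s\dot\eta$. From (\ref{eq:ode}) we find $\HH\eta=4p\eta^{-3}$ and
\begin{equation}\label{eq:Jac}
\HH\dot\eta=\dot p\,\eta^{-3},\qquad\HH\zeta_0=-2s\dot p\,\eta^{-3}.
\end{equation}

1. We have $\zeta_0(0)>0$. By Proposition \ref{prop:shoot}, $\zeta_0$ has a first positive zero $s_1<\ell$. By (\ref{eq:p}) and (\ref{eq:Jac}),
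$$\int_{-s_1}^{s_1}\big(\dot\zeta_0^2+3p\eta^{-4}\zeta_0^2\big)ds=\int_{-s_1}^{s_1}\zeta_0\HH\zeta_0\,ds<0 .$$
Extend $\zeta_0|_{[-s_1,s_1]}$ by zero and smooth it. This gives an even $\zeta\in C_c^\infty(-\ell,\ell)$ with $\int\zeta\HH\zeta<0$. It comes from a smooth even function $f$, and (\ref{eq:QH}) gives $Q(f)<0$.

2. We show that a non-zero even solution of $\HH\zeta=0$ cannot tend to $0$ at $\ell$. Normalise it by $\zeta(0)=-1$. If $\zeta$ were negative on $[0,s_1]$, then
$$0<\int_0^{s_1}\zeta\,\HH\zeta_0\,ds=-\zeta(s_1)\dot\zeta_0(s_1)\leq0,$$
which is absurd. So $\zeta$ has a first zero $s_2\in(0,s_1]$, and $\dot\zeta(s_2)>0$.

Suppose $s_2<s_0$. The Wronskian $W=\dot\zeta\dot\eta-\zeta\ddot\eta$ is positive at $s_2$, and $\dot W=\zeta\dot p\eta^{-3}$ by (\ref{eq:Jac}). On $[s_2,s_0]$ we have $\dot\eta>0$, and the derivative of $\zeta/\dot\eta$ is $W/\dot\eta^2$. So $\zeta$ and $W$ stay positive on $(s_2,s_0]$. As $\ddot\eta(s_0)=0$, we get $\dot\zeta(s_0)>0$.

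In all cases, $\zeta\geq0$ and $\dot\zeta>0$ at the point $\max(s_0,s_2)$. Beyond this point $p\geq0$, and the equation $\ddot\zeta=3p\eta^{-4}\zeta$ shows that $\zeta$ is positive and increasing. So it does not tend to $0$.

By (\ref{eq:QH}), $Df=0$ therefore forces $\zeta=0$. Then $f$ is affine and even, hence constant.
\end{proof}

\subsection{Two zeroes on a Fano threefold}

\begin{theorem}\label{th:fano}
Let $M$ be the Fano threefold $\PP(\OO\oplus\OO(-1,1))\to\PP^1\times\PP^1$. For $b>b_*$ close to $b_*$, the class $\Theta_b$ contains two zeroes of $\F$ which are not related by any automorphism of $M$.
\end{theorem}

\begin{proof}
Take the zeroes defined by $h_-$ and $h_+$, with profiles $\chi_-$ and $\chi_+$. Holomorphic vector fields on $M$ project to the base, and those of the base lift. The vertical ones form the space $H^0(L^{-1}\oplus\OO\oplus L)=\C$. So the Lie algebra of $\Aut(M)$ is $\mathfrak{sl}_2\oplus\mathfrak{sl}_2\oplus\C$, and its centre generates the $\C^*$-action on the fibres.

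An automorphism therefore preserves the generator of the rotations up to sign. If it carries one metric to the other, it preserves $\tau$ up to sign, as well as $|\partial\tau|^2=\chi(\tau)$. This is impossible, because $\chi_\pm(0)=h_\pm^2$.
\end{proof}

\begin{rem}
At $\tau=0$, the Ricci eigenvalue in the fibre direction is $-\psi'(0)=P(0)/\chi(0)-\chi(0)$, which is negative for $b>b_*$. So neither of the two metrics has $Ric\geq0$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A circle of zeroes}\label{sect:circle}

\begin{theoremprinc}
For every $n\geq3$, some integral K\"ahler class on a projective $n$-fold contains an embedded circle of zeroes of $\F$ which meets each $\Aut_0$-orbit in at most one point and each $\Aut$-orbit in a finite set.
\end{theoremprinc}

We deduce this from the bifurcation result in Theorem \ref{th:bif} below.

\subsection{The action of translations}

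Let $\Sigma=(\R/2\pi\Z)^2$, with coordinates $(x,y)$ and area form $\frac1{2\pi}dx\wedge dy$. For $\kappa>0$, give $\Sigma$ the complex coordinate $x+i\kappa y$. The K\"ahler metric is then $\frac1{2\pi}(\kappa^{-1}dx^2+\kappa\,dy^2)$. Fix a Hermitian line bundle $L_0$ of degree $-1$ on $\Sigma$, with a unitary connection of constant curvature. It is holomorphic for every $\kappa$.

We apply Section \ref{sect:ruled} to the base $A=\Sigma\times\Sigma$, with coordinates $(x_1,y_1,x_2,y_2)$, and to $L=\mathrm{pr}_1^*L_0\otimes\mathrm{pr}_2^*L_0^{-1}$. We fix a rational $b$ as in Proposition \ref{prop:shoot}, and we use the profile defined by $h_-$. The smooth manifold $M$, the function $\tau$ and the form $\omega$ do not depend on $\kappa$. The complex structure $J_\kappa$ depends smoothly on $\kappa$, and $(M,\omega,J_\kappa)$ is a zero of $\F$ for every $\kappa$. Let $\Psi_\kappa$, $Q_\kappa$ and $D_\kappa$ be the associated objects.

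Since the profile is even, exchanging the factors of $A$ and inverting the fibre coordinate defines a holomorphic isometric involution $\iota$ of $M$, with $\iota^*\tau=-\tau$. Functions on $M$ invariant under the rotation of the fibres are functions on $M/S^1=[-b,b]\times A$. The translations of $A$ and $-\mathrm{id}_A$ act on such functions.

\begin{lemma}\label{lem:equiv}
On $S^1$-invariant functions, $\Psi_\kappa$ commutes with $\iota$, with $-\mathrm{id}_A$ and with all translations of $A$.
\end{lemma}

\begin{proof}
This is clear for $\iota$. The other maps are holomorphic isometries of $A$ which preserve the curvature of $L$. Over a small ball, each of them lifts to a unitary map of $L$ preserving the connection. Such a lift is a local holomorphic isometry of $M$ which preserves $\tau$, and it acts on $S^1$-invariant functions in the prescribed way. The lemma follows because $\Psi_\kappa$ is a natural differential operator.
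\end{proof}

From now on $x=x_1+x_2\in\R/2\pi\Z$. Let $\X^k\subset C_0^{k,\alpha}(M)$ be the closed subspace of functions which depend only on $(\tau,x)$ and are even in each variable. These are the $S^1$-invariant functions fixed by the compact group generated by $\iota$, $-\mathrm{id}_A$ and the translations preserving $x$.

By Lemma \ref{lem:equiv}, $\Psi_\kappa$ maps a neighbourhood of $0$ in $\X^6$ to $\X^0$. Averaging over the group shows that $D_\kappa:\X^6\to\X^0$ is Fredholm of index zero. It preserves the splitting $\X^k=\X_0^k\oplus\X_1^k$ into functions independent of $x$ and functions with zero average in $x$. The Morse index of $Q_\kappa$ on $\X^6$ is finite, since $D_\kappa$ is elliptic with leading term $-\Delta^3$.

\begin{lemma}\label{lem:index}
The operator $D_\kappa:\X_0^6\to\X_0^0$ is invertible and independent of $\kappa$. The operator $D_\kappa:\X^6\to\X^0$ is invertible for $\kappa$ outside a discrete subset of $(0,\infty)$. There is a point $\kappa_*$ of this subset at which the Morse index of $Q_\kappa$ on $\X^6$ takes different values on the two sides.
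\end{lemma}

\begin{proof}
The local change of coordinates $(x_j,y_j)\mapsto(\kappa^{-1/2}x_j,\kappa^{1/2}y_j)$ preserves $\omega_1$ and $\omega_2$. As in Lemma \ref{lem:equiv}, it lifts to local holomorphic isometries from $(M,\omega,J_\kappa)$ to $(M,\omega,J_1)$, preserving $\tau$. This has two consequences. First, $|Ric|\leq K$ with $K$ independent of $\kappa$. Second, on functions of $(\tau,x)$,
\begin{equation}\label{eq:poly}
D_\kappa=\sum_{j=0}^3(-\kappa\,\partial_x^2)^jB_j,
\end{equation}
where the $B_j$ are differential operators in $\tau$, independent of $\kappa$. Here the coefficients do not depend on $x$ by translation invariance, and odd powers of $\partial_x$ are excluded by invariance under $-\mathrm{id}_A$. On $\X_0^6$ we have $D_\kappa=B_0$, which is invertible by Proposition \ref{prop:unstable}.

We have $|dx|^2\geq4\pi\kappa$ in the Riemannian norm of $M$, and $dx$ is orthogonal to $d\tau$. So Wirtinger's inequality gives $\|\bar\partial f\|^2\geq2\pi\kappa\|f\|^2$ for $f\in\X_1^6$. For large $\kappa$, Lemmas \ref{lem:boch} and \ref{lem:gap} with $n=3$ show that
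$$Q_\kappa(f)\geq\big(\tfrac12(2\pi\kappa-K)-K\big)\|a_f\|^2>0\qquad\textrm{for all non-zero }f\in\X_1^6 .$$
Hence $D_\kappa$ is invertible on $\X^6$ for large $\kappa$. By (\ref{eq:poly}) it is polynomial in $\kappa$. By the analytic Fredholm theorem, it is invertible outside a discrete set.

Now take $f(\tau)$ as in the first part of Proposition \ref{prop:unstable}. Then $f\cos x\in\X_1^6$, and by (\ref{eq:poly}), $Q_\kappa(f\cos x)$ tends to $\frac12Q(f)<0$ as $\kappa\to0$. So the Morse index on $\X^6$ is larger for small $\kappa$ than for large $\kappa$. It is locally constant where $D_\kappa$ is invertible, and the existence of $\kappa_*$ follows.
\end{proof}

\subsection{Bifurcation}

We use the following finite dimensional case of the bifurcation theorem for gradient maps, see \cite{Kie,SW}. It is a consequence of the homotopy invariance of the Conley index.

\begin{prop}\label{prop:SW}
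Let $m_\kappa$ be a smooth family of functions near $0\in\R^d$, for $\kappa$ near $\kappa_*$, with $dm_\kappa(0)=0$. Assume that the Hessian at $0$ is non-degenerate for $\kappa\neq\kappa_*$, and that its Morse index is different for $\kappa<\kappa_*$ and for $\kappa>\kappa_*$. Then there are $\kappa_j\to\kappa_*$ and non-zero $v_j\to0$ with $dm_{\kappa_j}(v_j)=0$.
\end{prop}

\begin{theorem}\label{th:bif}
There are $\kappa>0$ and a smooth function $\phi\in\X^6$, not independent of $x$, such that $\omega_\phi$ is a K\"ahler form and a zero of $\F$ on $(M,J_\kappa)$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:grad}, $\Psi_\kappa$ is the gradient of a smooth family of functionals $\mathcal K_\kappa$ near $0\in\X^6$. The point $0$ is critical, with Hessian $2Q_\kappa$. Let $V$ be the kernel of $D_{\kappa_*}$ in $\X^6$, and let $\Pi$ be the $L^2$-projection on $V^\perp$. By the implicit function theorem, the equation $\Pi\Psi_\kappa(v+\rho)=0$ has a unique small solution $\rho=\rho(\kappa,v)\in V^\perp$, for $v\in V$ small and $\kappa$ near $\kappa_*$. It is smooth in $(\kappa,v)$, and $\rho(\kappa,0)=0$.

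The critical points of $m_\kappa(v)=\mathcal K_\kappa(v+\rho(\kappa,v))$ give zeroes of $\Psi_\kappa$. The Hessian of $m_\kappa$ at $0$ is the Schur complement of the block $2Q_\kappa|_{V^\perp}$ in $2Q_\kappa$. For $\kappa$ near $\kappa_*$, this block is non-degenerate and has constant index. So, by Lemma \ref{lem:index}, Proposition \ref{prop:SW} applies to $m_\kappa$. We obtain $\kappa_j\to\kappa_*$ and non-zero $\phi_j\to0$ in $\X^6$ with $\Psi_{\kappa_j}(\phi_j)=0$. The functions $\phi_j$ are smooth.

Finally, $\Psi_\kappa$ maps a neighbourhood of $0$ in $\X_0^6$ to $\X_0^0$, and its differential at $0$ is invertible between these spaces. So $0$ is the only small zero of $\Psi_\kappa$ in $\X_0^6$, uniformly for $\kappa$ near $\kappa_*$. Hence $\phi_j\notin\X_0^6$ for large $j$.
\end{proof}

\subsection{Automorphisms}

Fix $\kappa$ and $\phi$ as in Theorem \ref{th:bif}, and write $J=J_\kappa$.

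\begin{lemma}\label{lem:aut}
The group $\Aut_0(M,J)$ is the group $\C^*$ acting on the fibres.
\end{lemma}

\begin{proof}
The bundles $L$ and $L^{-1}$ have no non-zero holomorphic section. Indeed, each has negative degree on a family of elliptic curves covering $A$. So a holomorphic vector field on $M$ is tangent to $Y_0\cong A$, whose normal bundle is $L$. Its flow restricts to translations of $A$ which preserve the isomorphism class of $L$. Since $L_0$ has degree $-1$, only the trivial translation does so.

The vector field therefore vanishes on $Y_0$. Its projection to $A$ is constant, because $M$ is compact, so it is vertical. The vertical fields form the space $H^0(A,L^{-1}\oplus\OO\oplus L)=\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:circle}]
Let first $n=3$. The manifold $M$ is projective, being a projective bundle over an abelian surface. For $u\in\R/2\pi\Z$, put
$$\phi^u(\tau,x)=\phi(\tau,x+u),\qquad\omega^u=\omega+\ddb\phi^u .$$
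By Lemma \ref{lem:equiv} and its proof, each $\omega^u$ is a K\"ahler form, locally isometric to $\omega_\phi$, and a zero of $\F$ in the class $\Theta_b$. It is invariant under $S^1$ and under $\iota$. As $\phi$ depends on $x$, its periods form a finite subgroup of $\R/2\pi\Z$. So the forms $\omega^u$ make up an embedded circle $\mathcal S$.

Suppose $g^*\omega^u=\omega^{u'}$ with $g\in\Aut_0(M,J)=\C^*$. By $S^1$-invariance we may take $g$ real and positive. Since $\iota g\iota=g^{-1}$, we also have $(g^{-1})^*\omega^u=\omega^{u'}$. Hence $g^2$ preserves $\omega^u$. If $g\neq1$, one of $g^{\pm2}$ maps $\{t<0\}$ to a subset $\{t<-t_0\}$ with $t_0>0$, which has smaller volume. So $g=1$ and $\omega^u=\omega^{u'}$. Thus each $\Aut_0$-orbit meets $\mathcal S$ in at most one point.

For $n>3$, take the product with $\PP^{n-3}$ and a Fubini-Study form whose class lies in $2\pi H^2(\PP^{n-3},\Z)$. The product metrics are zeroes of $\F$. The identity component of the automorphism group is $\C^*\times PGL(n-2,\C)$, acting factor by factor, so the same conclusion holds.

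An automorphism carrying one point of $\mathcal S$ to another preserves the K\"ahler class. By Fujiki \cite{Fuj} and Lieberman \cite{Lie}, the stabiliser of a K\"ahler class in the automorphism group of a closed K\"ahler manifold has finitely many components. So each $\Aut$-orbit meets $\mathcal S$ in a finite set. Since $b$ is rational, a rescaling makes the class integral.
\end{proof}

By Proposition \ref{prop:local}, no point of $\mathcal S$ satisfies Condition C.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Deformation quantization}

For a K\"ahler form $\omega$, let $*_\omega$ denote the Fedosov star product $*_{\nabla,0}$ of its Levi-Civita connection \cite{Fed}. It is {\bf closed up to order $3$} if $\int_M(F*_\omega H-H*_\omega F)=O(\nu^4)$ for all functions $F,H$. By \cite{Fed2} and \cite[Section 5]{LLF}, this holds if and only if $\F(\omega)=0$. We now state Theorem \ref{th:star} in full.

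\begin{theoremprinc}
\begin{enumerate}
\item[]
\item Assume that $*_\omega$ is closed up to order $3$ and that $\omega$ satisfies (a), (b) or (c). If $\widetilde\omega\in\MOm$ is close enough to $\omega$ and $*_{\widetilde\omega}$ is closed up to order $3$, then some $f\in H_0(M,J)$ induces an isomorphism
$$f^*:(C^\infty(M)[[\nu]],*_{\widetilde\omega})\longrightarrow(C^\infty(M)[[\nu]],*_\omega).$$
\item On the manifolds of Theorem \ref{th:circle}, the star products $*_\omega$ with $\omega\in\mathcal S$ are all closed up to order $3$. Given $\omega\in\mathcal S$, there are only finitely many $\widetilde\omega\in\mathcal S$ for which such an isomorphism is induced by an element of $\Aut(M,J)$.
\end{enumerate}
\end{theoremprinc}

\begin{proof}
Let $f\in\Aut(M,J)$. If $f^*\widetilde\omega=\omega$, then $f$ also matches the Levi-Civita connections, and $f^*$ is an isomorphism by the naturality of Fedosov's construction. Conversely, if $f^*$ is an isomorphism, the term of order $\nu$ in the commutators shows that $f$ matches the Poisson brackets, so $f^*\widetilde\omega=\omega$. The two statements now follow from Theorems \ref{th:unique} and \ref{th:circle}.
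\end{proof}

\end{document}
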